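\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\medskip\emph{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\pca}{\mathcal{A}}
\newcommand{\RT}{\mathsf{RT}(\pca)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nno}{\mathsf{N}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\Bdd}{\mathsf{Bdd}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title{On the Shortage of Injective Abelian Groups\\
  in Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

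\maketitle

\begin{abstract}
  The effective topos contains a countable abelian group that embeds
  into no injective abelian group, and the only realizability topos
  with enough injective abelian groups is the topos of sets. By the
  same argument, intuitionistic Zermelo--Fraenkel set theory does not
  prove that there are enough injectives, even with the presentation
  axiom, which supplies enough projectives. Barr's covering theorem
  fails for non-trivial realizability toposes as well.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Much of homological algebra rests on the fact that there are
\emph{enough injectives}: every abelian group embeds into an injective
one~\cite{baer}. Grothendieck's extension of this fact~\cite{tohoku}
applies to the abelian groups in any Grothendieck topos, and provides
the resolutions by which sheaf cohomology is defined. It can also be
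deduced from Barr's theorem~\cite{barr} that every Grothendieck topos
receives a geometric surjection from a topos satisfying the axiom of
choice.

Some set-theoretic assumptions are needed. Blass~\cite{blass} built a
model of ZF with no non-zero injective abelian groups, and in the
absence of powersets even injective sets may be
missing~\cite{aczel-et-al}. Constructive mathematics, however, has a
choice principle of its own. The \emph{presentation
  axiom}~\cite{aczel} says that every set is a quotient of a
projective set. It implies Dependent Choice and yields projective
resolutions. Does it also yield injective ones when powersets are
available? Grothendieck toposes cannot provide a counterexample, so
the natural test cases are the effective topos~\cite{hyland} and the
other realizability toposes, which have enough
projectives~\cite{robinson-rosolini}.
Blechschmidt~\cite{blechschmidt} examined flabby objects in the
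effective topos as a substitute for injective ones, and
Montaruli~\cite{montaruli} showed that one cannot constructively
obtain enough injectives with decidable equality. To my knowledge it
has remained undecided whether the effective topos has enough
injective abelian groups.

I prove that it does not, and that neither does any other non-trivial
realizability topos. The proof also applies to the realizability model
of intuitionistic Zermelo--Fraenkel set theory IZF, and so answers the
question about the presentation axiom in the negative. In addition, I
prove that every geometric morphism from a topos with choice to the
effective topos factors through the topos of sets.

The counterexample is the group of integers up to bounded distance.
Any two of its points are equal, but a realizer of the equality must
bound their distance. Suppose it is embedded into an injective
group~$I$. A morphism from a constant object $\nabla X$ to~$I$ sorts
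the elements of~$X$ into classes on which it is constant, and the
number of classes is bounded in terms of $I$ alone. We enlarge our
group by adjoining, for each integer~$a$, the vertices of a graph, and
we declare the two ends of each edge to differ by~$a$, up to an error
of size~$1$. If the graphs have no short unbalanced cycles, the
original group embeds into the new one. If their chromatic numbers are
large, any homomorphism from the new group to~$I$ identifies the ends
of an edge in each graph, and therefore kills every~$a$ uniformly. The
shift graphs of Erd\H{o}s and Hajnal~\cite{erdos-hajnal} have both
properties.

Our metatheory is ZFC. Appendix~\ref{sec:realizability} collects the
facts about realizability that we need, and~\cite{oosten} has the
details.

\section{Colourings of constant objects}
\label{sec:colourings}

It is convenient to isolate the one property of realizability on which
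the proofs depend. Let $\E$ be an elementary topos with a natural
numbers object~$\nno$, and let $\nabla : \Set \to \E$ be a functor
that preserves finite limits. The main example is the constant objects
functor of the realizability topos $\RT$ over a partial combinatory
algebra~$\pca$.

The functor $\nabla$ takes functions to morphisms and relations to
subobjects. It preserves the validity of Horn clauses, that is, of
universally quantified implications between finite conjunctions of
atomic formulas, equations included. We refer to this fact as
\emph{transfer}. For instance, $\nabla$ takes abelian groups to
abelian groups.

A \emph{colouring} for a morphism $f : \nabla X \to Y$ is a function
$c : X \to C$ such that, for all sets $W$ and functions
$u, v : W \to X$,
\begin{equation}
  \label{eq:colouring}
  c \circ u = c \circ v
  \quad\text{implies}\quad
  f \circ \nabla u = f \circ \nabla v .
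\end{equation}
We say that $C$ is a \emph{palette} for the object~$Y$ if, for every
set~$X$, every morphism $\nabla X \to Y$ has a colouring with values
in~$C$. What matters is that $C$ does not depend on~$X$. The functor
$\nabla$ has the \emph{pigeonhole property} if every object of $\E$
has a palette.

\begin{proposition}
  \label{prop:pigeonhole}
  The constant objects functor $\nabla : \Set \to \RT$ has the
  pigeonhole property.
\end{proposition}

\begin{proof}
  Let $Y$ have the underlying set~$|Y|$, and put $C = P(\pca)^{|Y|}$.
  Represent a given $f : \nabla X \to Y$ by a functional relation
  $\Phi : X \times |Y| \to P(\pca)$, and define $c(x) = \Phi(x, {-})$.
  For $u : W \to X$ the composite $f \circ \nabla u$ is represented by
  $(w, y) \mapsto \Phi(u(w), y)$. Hence, if $c \circ u = c \circ v$,
  then $f \circ \nabla u$ and $f \circ \nabla v$ are represented by
  the same relation.
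\end{proof}

\begin{lemma}
  \label{lemma:geometric}
  If $\nabla : \Set \to \E$ has the pigeonhole property and
  $\gamma : \F \to \E$ is a geometric morphism, then
  $\gamma^{*} \circ \nabla : \Set \to \F$ has the pigeonhole property.
\end{lemma}

\begin{proof}
  The composite preserves finite limits. By naturality of the
  adjunction, a colouring for a morphism $\nabla X \to \gamma_{*} Y$
  is also a colouring for its transpose $\gamma^{*} \nabla X \to Y$.
  So a palette for $\gamma_{*} Y$ is a palette for~$Y$.
\end{proof}

\section{Shift graphs and normed groups}
\label{sec:graphs}

This section takes place in classical set theory. Let $\lambda$ be an
ordinal and $k \geq 1$. The \emph{shift graph} $S_k(\lambda)$ is the
directed graph whose vertices are the strictly increasing $k$-tuples
of elements of~$\lambda$, with an edge
\begin{equation*}
  (\alpha_1, \ldots, \alpha_k) \longrightarrow
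  (\alpha_2, \ldots, \alpha_{k+1})
\end{equation*}
whenever $\alpha_1 < \cdots < \alpha_{k+1} < \lambda$. The next two
lemmas are versions of the well-known facts that shift graphs have
large chromatic numbers and no short odd cycles~\cite{erdos-hajnal}.
We include the proofs because we need to keep track of the directions
of edges.

\begin{lemma}
  \label{lemma:chromatic}
  For every set $C$ and every $k \geq 1$ there is an ordinal $\lambda$
  such that each function from the vertices of $S_k(\lambda)$ to~$C$
  takes the same value at the two ends of some edge.
\end{lemma}

\begin{proof}
  Call a function on vertices \emph{proper} if it takes different
  values at the ends of every edge. The vertices of $S_{k+1}(\lambda)$
  may be identified with the edges of $S_k(\lambda)$. Under this
  identification, consecutive edges $(x,y)$ and $(y,z)$ of
  $S_k(\lambda)$ are joined by an edge of $S_{k+1}(\lambda)$. Given a
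  proper $C$-valued function $c$ on $S_{k+1}(\lambda)$, define a
  $P(C)$-valued function on $S_k(\lambda)$ by
  \begin{equation*}
    c'(x) = \set{c(x,y) \mid \text{$(x,y)$ is an edge of $S_k(\lambda)$}} .
  \end{equation*}
  For each edge $(x,y)$ the value $c(x,y)$ belongs to $c'(x)$ but not
  to $c'(y)$, so $c'$ is proper. By iteration, a proper $C$-valued
  function on $S_k(\lambda)$ yields a proper $P^{k-1}(C)$-valued
  function on $S_1(\lambda)$, which is an injection
  $\lambda \to P^{k-1}(C)$. It suffices to take $\lambda$ so large
  that there is no such injection.
\end{proof}

A \emph{height function} for a set of edges~$D$ is an integer-valued
function $h$ on the vertices such that $h(y) = h(x) + 1$ for all
$(x,y) \in D$.

\begin{lemma}
  \label{lemma:height}
  Every set of fewer than $k$ edges of $S_k(\lambda)$ has a height
  function.
\end{lemma}

\begin{proof}
  Consider a walk $x_0, \ldots, x_\ell$ with $\ell < k$, each step of
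  which follows an edge either forwards or backwards. Let $d_t$ be the
  number of forward steps minus the number of backward steps among the
  first~$t$. Put $i = 1 + \max_t d_t$. Any two of the numbers $d_t$
  differ by at most~$\ell$, so $1 \leq i - d_t \leq k$ for all~$t$. A
  forward step moves the surviving entries of a tuple one place to the
  left, and a backward step moves them one place to the right. By
  induction on~$t$, the entry of $x_t$ in place $i - d_t$ is therefore
  the entry of $x_0$ in place~$i$. If $x_\ell = x_0$, it follows that
  $d_\ell = 0$, because the entries of $x_0$ are distinct. Thus a
  closed walk of fewer than $k$ steps has as many forward as backward
  steps.

  Now let $D$ have fewer than $k$ edges. Ignoring directions, choose a
  spanning forest $T \subseteq D$. A forest has a height function~$h$,
  obtained by propagating values from a root in each component. An
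  edge $(x,y) \in D \setminus T$, followed by the path in $T$ from $y$
  to~$x$, is a closed walk of fewer than $k$ steps. Hence
  $1 + h(x) - h(y) = 0$, and $h$ is a height function for all of~$D$.
\end{proof}

By a \emph{normed group} we mean an abelian group $F$ with a function
$\norm{{-}} : F \to \NN \cup \set{\infty}$ such that $\norm{0} = 0$
and $\norm{x - y} \leq \norm{x} + \norm{y}$. The group $\ZZ$ is always
normed by the absolute value.

\begin{proposition}
  \label{prop:extension}
  For every set $C$ there are a normed group $F$ and a homomorphism
  $i : \ZZ \to F$ with the following properties:
  \begin{enumerate}
  \item \label{item:coarse}
    $\norm{i(b)} \leq |b| \leq \norm{i(b)}^2$ for all $b \in \ZZ$.
  \item \label{item:collision}
    For every function $c : F \to C$ there are functions
    $u, v : \ZZ \to F$ such that $c \circ u = c \circ v$ and
    $\norm{v(a) - u(a) - i(a)} \leq 1$ for all $a \in \ZZ$.
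  \end{enumerate}
\end{proposition}

\begin{proof}
  For each $a \in \ZZ$ let $(V_a, E_a)$ be a copy of
  $S_{|a|+1}(\lambda_a)$, where $\lambda_a$ is given by
  Lemma~\ref{lemma:chromatic} for $C$ and $k = |a| + 1$. We take the
  sets $V_a$ to be pairwise disjoint. Let $F$ be the direct sum of
  $\ZZ$ and the free abelian group on $\bigcup_a V_a$, and let $i$ be
  the inclusion of the first summand. Put
  \begin{equation*}
    R = \set{i(1)} \cup
    \set{y - x - i(a) \mid a \in \ZZ,\ (x,y) \in E_a} .
  \end{equation*}
  Define $\norm{z}$ to be the least $n$ for which
  $z = \pm r_1 \pm \cdots \pm r_n$ with $r_1, \ldots, r_n \in R$, and
  to be $\infty$ if there is no such~$n$. This makes $F$ a normed
  group.

  To prove~(\ref{item:collision}), choose for each $a$ an edge
  $(u(a), v(a)) \in E_a$ at whose ends $c$ takes the same value. Then
  $v(a) - u(a) - i(a) \in R$.

  The first inequality in~(\ref{item:coarse}) holds because
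  $i(1) \in R$. For the second one, let $n = \norm{i(b)}$ and write
  $i(b) = \pm r_1 \pm \cdots \pm r_n$ with $r_1, \ldots, r_n \in R$.
  Let $D_a \subseteq E_a$ consist of those edges $(x,y)$ for which
  $y - x - i(a)$ is among the~$r_t$. It has at most $n$ elements, so
  when $|a| \geq n$ it has a height function~$h_a$ by
  Lemma~\ref{lemma:height}. Define a homomorphism $\phi : F \to \ZZ$
  by $\phi \circ i = \mathrm{id}$ and, for $x \in V_a$,
  \begin{equation*}
    \phi(x) =
    \begin{cases}
      a \cdot h_a(x) & \text{if $|a| \geq n$,} \\
      0 & \text{if $|a| < n$.}
    \end{cases}
  \end{equation*}
  If $r_t = i(1)$ then $\phi(r_t) = 1$. If $r_t$ comes from an edge
  in~$D_a$, then $\phi(r_t) = 0$ when $|a| \geq n$, and
  $\phi(r_t) = -a$ when $|a| < n$. In every case $|\phi(r_t)| \leq n$.
  Therefore $|b| = |\phi(i(b))| \leq n^2$.
\end{proof}

\section{The group $Q(\ZZ)$}
\label{sec:group}

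We return to the topos $\E$ and the functor~$\nabla$. An abelian group
$I$ in~$\E$ is \emph{injective} if every homomorphism $M \to I$
extends along every monomorphism $M \to M'$ of abelian groups in~$\E$.

The zero and the successor of $\nabla\NN$ determine by recursion a
morphism $\iota : \nno \to \nabla\NN$. By transfer and induction,
$\iota$ preserves addition and multiplication. Given a normed
group~$F$, let $B_F = \set{(x,n) \in F \times \NN \mid \norm{x} \leq n}$,
and define in the internal language
\begin{equation*}
  \Bdd(F) = \set{x \in \nabla F \mid
    \exists\, n \in \nno \,.\, (x, \iota(n)) \in \nabla B_F} .
\end{equation*}
It is essential that the bound ranges over $\nno$, rather than over
$\nabla\NN$. In $\Set$ we have $(0,0) \in B_F$, and
$(x,m), (y,n) \in B_F$ implies $(x - y, m + n) \in B_F$. By transfer,
$\Bdd(F)$ is a subgroup of $\nabla F$. We write
\begin{equation*}
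  Q(F) = \nabla F / \Bdd(F)
\end{equation*}
for the quotient and $q_F : \nabla F \to Q(F)$ for the quotient map.

\begin{lemma}
  \label{lemma:mono}
  For $F$ and $i$ as in Proposition~\ref{prop:extension}, the morphism
  $\nabla i$ induces a monomorphism $Q(i) : Q(\ZZ) \to Q(F)$.
\end{lemma}

\begin{proof}
  Part~(\ref{item:coarse}) of the proposition gives the Horn clauses
  \begin{equation*}
    (b,n) \in B_\ZZ \implies (i(b), n) \in B_F,
    \qquad
    (i(b),n) \in B_F \implies (b, n^2) \in B_\ZZ .
  \end{equation*}
  We transfer them and use $\iota(n)^2 = \iota(n^2)$. It follows that
  $\Bdd(\ZZ)$ is precisely the preimage of $\Bdd(F)$ under~$\nabla i$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Suppose $\nabla$ has the pigeonhole property. If a homomorphism
  $g : Q(\ZZ) \to I$ of abelian groups in~$\E$ extends along every
  monomorphism of abelian groups with domain $Q(\ZZ)$, then $g = 0$.
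  In particular, no non-zero subgroup of $Q(\ZZ)$ embeds into an
  injective abelian group.
\end{theorem}

\begin{proof}
  Let $C$ be a palette for~$I$, and let $F$ and $i$ be given by
  Proposition~\ref{prop:extension} for this~$C$. By
  Lemma~\ref{lemma:mono} there is a homomorphism $g' : Q(F) \to I$
  with $g' \circ Q(i) = g$. The homomorphism
  $f = g' \circ q_F : \nabla F \to I$ has a colouring $c : F \to C$.
  Take $u, v : \ZZ \to F$ as in part~(\ref{item:collision}) of the
  proposition. By~\eqref{eq:colouring},
  \begin{equation*}
    f \circ \nabla u = f \circ \nabla v .
  \end{equation*}
  On the other hand, $(v(a) - u(a) - i(a), 1) \in B_F$ for all
  $a \in \ZZ$. By transfer, the morphism
  $\nabla v - \nabla u - \nabla i : \nabla\ZZ \to \nabla F$ factors
  through $\Bdd(F)$, on which $f$ vanishes. Therefore
  \begin{equation*}
    g \circ q_\ZZ = f \circ \nabla i
    = f \circ \nabla v - f \circ \nabla u = 0 ,
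  \end{equation*}
  and $g = 0$ because $q_\ZZ$ is an epimorphism.

  For the last claim, a homomorphism from a subgroup of $Q(\ZZ)$ to an
  injective group extends to $Q(\ZZ)$, and the extension is zero by
  what we have just proved.
\end{proof}

When $\nabla$ is the identity functor on $\Set$, the group $Q(\ZZ)$ is
zero and the theorem has no content. In a realizability topos the
situation is different.

\begin{corollary}
  \label{cor:realizability}
  If $\pca$ has more than one element, then $\RT$ does not have enough
  injective abelian groups. In the effective topos there is a
  countable abelian group that embeds into no injective abelian group.
\end{corollary}

\begin{proof}
  In $\RT$ the subobject $\Bdd(\ZZ)$ of $\nabla\ZZ$ is represented by
  the predicate
  \begin{equation*}
    a \mapsto \set{\overline{n} \mid n \in \NN,\ |a| \leq n},
  \end{equation*}
  where $\overline{n} \in \pca$ is the $n$-th numeral. The numerals
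  are distinct, so no realizer belongs to all of these sets. Hence
  $\Bdd(\ZZ) \neq \nabla\ZZ$, which means that $Q(\ZZ) \neq 0$. Now
  apply Proposition~\ref{prop:pigeonhole} and Theorem~\ref{thm:main}.

  For the second claim, let $\beta : \NN \to \NN$ be a function that
  has no computable upper bound. It determines a morphism
  $\nno \to \nabla\ZZ$ in~$\Eff$. Let $G$ be the subgroup of $Q(\ZZ)$
  generated by the image of the composite
  $\nno \to \nabla\ZZ \to Q(\ZZ)$. As a quotient of the free abelian
  group on~$\nno$, the group $G$ is the image of a morphism
  from~$\nno$, so it is countable. If $G$ were zero, the statement
  \begin{equation*}
    \forall\, k \in \nno \,.\, \exists\, n \in \nno \,.\,
    (\beta(k), \iota(n)) \in \nabla B_\ZZ
  \end{equation*}
  would have a realizer, and the realizer would compute an upper bound
  for~$\beta$. So $G \neq 0$, and Theorem~\ref{thm:main} applies.
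\end{proof}

Reading injectivity internally does not help. Suppose $I$ is
internally injective, so that restriction along any monomorphism
$M \to M'$ is an epimorphism between the objects of homomorphisms
into~$I$. The terminal object of $\RT$ is projective, so global points
lift along this epimorphism, and $I$ is injective in our sense.

\section{Covers that satisfy the axiom of choice}
\label{sec:barr}

A topos satisfies the \emph{axiom of choice} if all its epimorphisms
split. Such a topos is Boolean~\cite{diaconescu}, and its internal
language validates classical higher-order logic with choice, in
particular Zorn's lemma. The pigeonhole property severely restricts
how it can map to a realizability topos. Let $\two = \set{0,1}$.

\begin{proposition}
  \label{prop:choice}
  If $\E$ satisfies the axiom of choice and $\nabla : \Set \to \E$ has
  the pigeonhole property, then $\E$ validates
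  $\forall\, t \in \nabla\two \,.\, (t = 0 \lor t = 1)$.
\end{proposition}

\begin{proof}
  Let $C$ be a palette for the powerobject $\Omega^{\nabla\two}$. Take
  a set $X$ of cardinality larger than that of~$C$, and fix $p \in X$.
  For $x, y \in X$ put $x *_0 y = x$ and $x *_1 y = y$. We use the
  same notation for the image of this operation under~$\nabla$, so
  that $x *_t y$ is defined for $t \in \nabla\two$ and
  $x, y \in \nabla X$. By transfer,
  \begin{equation}
    \label{eq:band}
    (x *_t y) *_t p = x *_t p
    \qquad\text{and}\qquad
    p *_t (x *_t y) = p *_t y .
  \end{equation}
  In the internal language, consider for each $t \in \nabla\two$ the
  subsets
  \begin{equation*}
    K_t = \set{x *_t p \mid x \in \nabla X},
    \qquad
    L_t = \set{p *_t y \mid y \in \nabla X} .
  \end{equation*}
  By Zorn's lemma there is a maximal partial bijection
  $h_t \subseteq K_t \times L_t$. By maximality, its domain is $K_t$
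  or its range is~$L_t$. Since epimorphisms split, we may assume that
  $t \mapsto h_t$ is a morphism of~$\E$. Define
  $f : \nabla X \to \Omega^{\nabla\two}$ by
  \begin{equation*}
    f(x) = \set{t \in \nabla\two \mid (x *_t p,\; p *_t x) \in h_t} .
  \end{equation*}
  Let $c : X \to C$ be a colouring for~$f$. There are distinct
  $\xi, \eta \in X$ with $c(\xi) = c(\eta)$. Two applications
  of~\eqref{eq:colouring} with $W = \two \times X$ show that, for all
  $t \in \nabla\two$ and $x, y \in \nabla X$,
  \begin{equation}
    \label{eq:swap}
    f(\xi *_t y) = f(\eta *_t y)
    \qquad\text{and}\qquad
    f(x *_t \xi) = f(x *_t \eta) .
  \end{equation}

  Now let $t \in \nabla\two$, and suppose first that the domain of
  $h_t$ is~$K_t$. There is $y \in \nabla X$ with
  $(\xi *_t p,\; p *_t y) \in h_t$. By~\eqref{eq:band} this says that
  $t \in f(\xi *_t y)$. By~\eqref{eq:swap} we get
  $t \in f(\eta *_t y)$, that is, $(\eta *_t p,\; p *_t y) \in h_t$.
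  As $h_t$ is a partial bijection, $\xi *_t p = \eta *_t p$. In $\Set$
  this equation implies $t = 1$, and by transfer it does so in~$\E$.

  Suppose next that the range of $h_t$ is~$L_t$. There is
  $x \in \nabla X$ with $(x *_t p,\; p *_t \xi) \in h_t$. Then
  $t \in f(x *_t \xi) = f(x *_t \eta)$, whence
  $p *_t \xi = p *_t \eta$, and $t = 0$ by transfer.
\end{proof}

\begin{corollary}
  \label{cor:barr}
  Let $\F$ be a topos that satisfies the axiom of choice. If $\pca$
  has more than one element, then no geometric morphism $\F \to \RT$
  is a surjection. Every geometric morphism $\F \to \Eff$ factors
  through the inclusion $\Set \to \Eff$.
\end{corollary}

\begin{proof}
  Let $\gamma : \F \to \RT$ be a geometric morphism. The canonical
  morphism $m : \one + \one \to \nabla\two$ in $\RT$ is monic but not
  invertible. By Lemma~\ref{lemma:geometric} we may apply
  Proposition~\ref{prop:choice} to $\gamma^{*} \circ \nabla$, and we
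  find that $\gamma^{*}(m)$ is an epimorphism, hence an isomorphism.
  The inverse image of a surjection reflects isomorphisms, so $\gamma$
  is not a surjection.

  The monomorphisms inverted by $\gamma^{*}$ are the dense ones for a
  local operator~$j$, and $\gamma$ factors through the subtopos of
  $j$-sheaves~\cite[A4.2--A4.4]{elephant}. In $\Eff$, the least local
  operator for which $m$ is dense is $\lnot\lnot$, by a result of
  Hyland~\cite[\S16]{hyland}. Thus the $j$-sheaves are contained in
  the $\lnot\lnot$-sheaves, which form the subtopos~$\Set$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

By Corollaries~\ref{cor:realizability} and~\ref{cor:barr}, neither
Grothendieck's theorem on injectives nor Barr's theorem extends to
elementary toposes with natural numbers and enough projectives. The
first of these failures also has a set-theoretic form.

\begin{theorem}
  \label{thm:izf}
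  If ZFC is consistent, then IZF with the presentation axiom,
  Relativized Dependent Choice, Markov's principle and Church's thesis
  does not prove that every abelian group embeds into an injective
  one.
\end{theorem}

\begin{proof}
  All these axioms are realized in McCarty's model
  $V(K_1)$~\cite{mccarty,rathjen,dihoum-rathjen}, which is recalled in
  Appendix~\ref{sec:mccarty}. Let $\M$ be its topos of sets and
  functions. We show that Theorem~\ref{thm:main} applies to~$\M$.

  For a set $x$ define the name
  $\check{x} = \set{(0, \check{y}) \mid y \in x}$. By $\in$-induction,
  $\check{x} = \check{y}$ is realized only if $x = y$, and in that
  case it is realized by a fixed number, independent of~$x$. Likewise,
  a fixed number realizes $\check{x} \in \check{X}$ for all $x \in X$.
  Put $\nabla X = \check{X}$. For $u : W \to X$ let $\nabla u$ be the
  name which consists of the internal ordered pairs of $\check{w}$ and
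  $\check{x}$, for $w \in W$ and $x = u(w)$, each tagged with~$0$.
  This defines a functor $\Set \to \M$. The comparison maps for finite
  products and equalizers are realized to be bijections, because the
  required equalities and memberships have the fixed realizers just
  mentioned whenever they are true. So $\nabla$ preserves finite
  limits.

  Given a name $Y$, let $D$ be the set of names $d$ such that
  $(n, d) \in Y$ for some~$n$. We claim that $P(\NN \times D)$ is a
  palette for~$Y$. For $f : \check{X} \to Y$ put
  \begin{equation*}
    c(x) = \set{(e,d) \in \NN \times D \mid e \Vdash f(\check{x}) = d} .
  \end{equation*}
  From a realizer of the totality of~$f$ and the fixed realizer of
  $\check{x} \in \check{X}$ we obtain a number $e_0$ such that for
  every $x \in X$ there is $d \in D$ with $(e_0, d) \in c(x)$. If
  $c(x) = c(y)$, then $e_0$ realizes both $f(\check{x}) = d$ and
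  $f(\check{y}) = d$ for such a~$d$. Hence
  $f(\check{x}) = f(\check{y})$ has a realizer that does not depend on
  $x$ and~$y$, which proves~\eqref{eq:colouring}.

  The group $Q(\ZZ)$ of $\M$ is not zero. Otherwise we could apply a
  realizer of ``every element of $\nabla\ZZ$ has a bound
  in~$\omega$'' to the common realizer of the statements
  $\check{a} \in \nabla\ZZ$. A realizer of membership in $\omega$
  determines a numeral, so we would obtain one number $n$ with
  $|a| \leq n$ for all $a \in \ZZ$.

  Finally, a realized existential statement is witnessed by a name. So
  if ``every abelian group embeds into an injective one'' were
  realized, there would be a monomorphism $Q(\ZZ) \to I$ in~$\M$ for
  which ``$I$ is injective'' is realized. For the same reason $I$
  would be an injective abelian group in~$\M$. This contradicts
  Theorem~\ref{thm:main}.
\end{proof}

Grothendieck~\cite{tohoku} also considered a weaker notion, which
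Harting~\cite{harting} studied in toposes. An \emph{injective
  effacement} of $G$ is a monomorphism $G \to I$ whose composite with
any homomorphism $M \to G$ extends along every monomorphism
$M \to M'$. Taking the identity of~$G$, we see from
Theorem~\ref{thm:main} that in a non-trivial realizability topos
$Q(\ZZ)$ does not even have an injective effacement.

Let us compare these results with other arguments based on size.
Scholze~\cite{scholze} showed that condensed abelian groups, which
have enough projectives, have no non-zero injectives. Condensed sets,
however, are sheaves on a large site and do not form a topos, whereas
$\Eff$ is a topos built from a countable algebra. The technique of
passing a large structure through~$\nabla$, and bounding by a cardinal
what the topos can detect in it, was used by Bauer~\cite{bauer} for
chains in $\nabla\omega_1$. The closest predecessor of
Corollary~\ref{cor:barr} that I know of is Johnstone's
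theorem~\cite{johnstone} that a non-degenerate cocomplete subtopos of
a realizability topos must be~$\Set$. Our corollary assumes choice and
makes no assumption about colimits.

Many groups in $\RT$ do embed into injective ones. The functor
$\nabla$ has the exact left adjoint~$\Gamma$, so it takes a divisible
group $D$ to an injective group. If $G$ is $\lnot\lnot$-separated,
then an embedding of $\Gamma G$ into such a $D$ gives an embedding
$G \to \nabla\Gamma G \to \nabla D$. A counterexample thus has to lie
outside the assemblies, and indeed $Q(\ZZ)$ has just one global point.
I do not know a characterization of those abelian groups in $\Eff$
that embed into injective ones.

\begin{thebibliography}{99}

\bibitem{aczel}
P.~Aczel.
The type theoretic interpretation of constructive set theory.
In \emph{Logic Colloquium '77}, pages 55--66. North-Holland, 1978.

\bibitem{aczel-et-al}
P.~Aczel, B.~van den Berg, J.~Granstr\"om, and P.~Schuster.
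Are there enough injective sets?
\emph{Studia Logica}, 101:467--482, 2013.

\bibitem{baer}
R.~Baer.
Abelian groups that are direct summands of every containing abelian
group.
\emph{Bull. Amer. Math. Soc.}, 46:800--806, 1940.

\bibitem{barr}
M.~Barr.
Toposes without points.
\emph{J. Pure Appl. Algebra}, 5:265--280, 1974.

\bibitem{bauer}
A.~Bauer.
On the failure of fixed-point theorems for chain-complete lattices in
the effective topos.
\emph{Theoret. Comput. Sci.}, 430:43--50, 2012.

\bibitem{blass}
A.~Blass.
Injectivity, projectivity, and the axiom of choice.
\emph{Trans. Amer. Math. Soc.}, 255:31--59, 1979.

\bibitem{blechschmidt}
I.~Blechschmidt.
Flabby and injective objects in toposes.
arXiv:1810.12708, 2018.

\bibitem{diaconescu}
R.~Diaconescu.
Axiom of choice and complementation.
\emph{Proc. Amer. Math. Soc.}, 51:176--178, 1975.

\bibitem{dihoum-rathjen}
E.~Dihoum and M.~Rathjen.
Preservation of choice principles under realizability.
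\emph{Logic J. IGPL}, 27:746--765, 2019.

\bibitem{erdos-hajnal}
P.~Erd\H{o}s and A.~Hajnal.
On chromatic number of infinite graphs.
In \emph{Theory of Graphs (Tihany, 1966)}, pages 83--98. Academic
Press, 1968.

\bibitem{tohoku}
A.~Grothendieck.
Sur quelques points d'alg\`ebre homologique.
\emph{T\^ohoku Math. J.}, 9:119--221, 1957.

\bibitem{harting}
R.~Harting.
Abelian groups in a topos: injectives and injective effacements.
\emph{J. Pure Appl. Algebra}, 30:247--260, 1983.

\bibitem{hyland}
J.~M.~E. Hyland.
The effective topos.
In \emph{The L.~E.~J. Brouwer Centenary Symposium}, pages 165--216.
North-Holland, 1982.

\bibitem{elephant}
P.~T. Johnstone.
\emph{Sketches of an Elephant: A Topos Theory Compendium}.
Oxford University Press, 2002.

\bibitem{johnstone}
P.~T. Johnstone.
Geometric morphisms of realizability toposes.
\emph{Theory Appl. Categ.}, 28:241--249, 2013.

\bibitem{mccarty}
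D.~C. McCarty.
Realizability and recursive set theory.
\emph{Ann. Pure Appl. Logic}, 32:153--183, 1986.

\bibitem{montaruli}
A.~G. Montaruli.
Towards constructivising the Freyd--Mitchell embedding theorem.
arXiv:2203.12490, 2022.

\bibitem{oosten}
J.~van Oosten.
\emph{Realizability: An Introduction to its Categorical Side}.
Elsevier, 2008.

\bibitem{rathjen}
M.~Rathjen.
Realizability for constructive Zermelo--Fraenkel set theory.
In \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, pages
282--314, 2006.

\bibitem{robinson-rosolini}
E.~Robinson and G.~Rosolini.
Colimit completions and the effective topos.
\emph{J. Symbolic Logic}, 55:678--699, 1990.

\bibitem{scholze}
P.~Scholze.
Answer to ``Are there (enough) injectives in condensed abelian
groups?''
MathOverflow, 2020.

\end{thebibliography}

\appendix

\section{Realizability}
\label{sec:realizability}

\subsection{Realizability toposes}

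Fix a partial combinatory algebra~$\pca$. A \emph{predicate} on a set
$X$ is a function $X \to P(\pca)$. A predicate $\Phi$ entails a
predicate $\Psi$ if there is $e \in \pca$ such that, for all $x \in X$
and $r \in \Phi(x)$, the application $e \cdot r$ is defined and lies
in $\Psi(x)$. An object $Y$ of $\RT$ is a set $|Y|$ with a predicate
$[y = y']$ on $|Y| \times |Y|$ that is symmetric and transitive with
respect to entailment. Subobjects are represented by strict
extensional predicates. A morphism $Y \to Z$ is represented by a
\emph{functional relation}, which is a predicate on $|Y| \times |Z|$
that is strict, extensional, single-valued and total. The effective
topos $\Eff$ arises from Kleene's algebra $K_1$ of natural numbers
with partial recursive application. The one-element algebra gives
$\Set$.

The constant object $\nabla X$ has the underlying set~$X$, with
$[x = x'] = \pca$ if $x = x'$ and $[x = x'] = \emptyset$ otherwise. For
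$u : W \to X$ the morphism $\nabla u$ is represented by
$(w,x) \mapsto [u(w) = x]$. Precomposition with $\nabla u$ thus
amounts to substituting $u$ into a functional relation. A predicate on
$X$ represents the whole of $\nabla X$ exactly when its values have a
common element. The functor $\nabla$ is right adjoint to the global
points functor~$\Gamma$, which preserves finite limits, and it
identifies $\Set$ with the subtopos of $\lnot\lnot$-sheaves.

The natural numbers object has the underlying set~$\NN$, with
$[n = n] = \set{\overline{n}}$ and $[m = n] = \emptyset$ for
$m \neq n$. Every function $\NN \to X$ determines a morphism
$\nno \to \nabla X$, and the identity function determines~$\iota$. If
$\pca$ has more than one element, the numerals $\overline{n}$ are
pairwise distinct. In that case $\one + \one$ is a proper subobject of
$\nabla\two$, represented by $t \mapsto \set{\overline{t}}$.

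\subsection{McCarty's model}
\label{sec:mccarty}

The class $V(K_1)$ of \emph{names} is defined inductively: a name is a
set of pairs $(n, d)$ in which $n \in \NN$ and $d$ is a name. Write
$(e)_0$ and $(e)_1$ for the components of $e$ under a computable
pairing. The atomic formulas are realized as follows:
\begin{align*}
  e \Vdash a \in b
  &\iff \text{there is $d$ with $((e)_0, d) \in b$ and
    $(e)_1 \Vdash a = d$,} \\
  e \Vdash a = b
  &\iff \text{$(e)_0 \cdot n \Vdash d \in b$ for all $(n,d) \in a$, and} \\
  &\phantom{{}\iff{}}
  \text{$(e)_1 \cdot n \Vdash d \in a$ for all $(n,d) \in b$.}
\end{align*}
The connectives are treated as in Kleene's realizability. A number
realizes $\forall x \,.\, \psi(x)$ if it realizes $\psi(a)$ for every
name~$a$, and it realizes $\exists x \,.\, \psi(x)$ if it realizes
$\psi(a)$ for some name~$a$. The set $\omega$ is represented by the
name $\set{(n, \underline{n}) \mid n \in \NN}$, where
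$\underline{n} = \set{(m, \underline{m}) \mid m < n}$.

The objects of the category $\M$ are the names. A morphism $a \to b$
is a name that is realized to be a function from $a$ to~$b$, and two
such names are identified when their equality is realized. Because the
theorems of IZF are realized, and realized existential statements are
witnessed by names, $\M$ is a topos with the natural numbers
object~$\omega$. Its finite limits, images, quotients and powerobjects
are given by the usual set-theoretic constructions, carried out in the
model.

\end{document}
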